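\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\covM}{\mathrm{cov}(\mathsf{M})}
\newcommand{\coz}{\mathrm{coz}\,}
\newcommand{\cat}{{}^\frown}
\newcommand{\Ra}{\Rightarrow}

\begin{document}

\begin{frontmatter}

\title{On function spaces $C_p(X)$ which are $k_\IR$-spaces or $s_\IR$-spaces}
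\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a space $X$ satisfies a weak form of the Rothberger property, then $C_p(X)$ is a $k_\IR$-space if, and only if, $X$ has the property $(\kappa)$. In particular, $C_p(X)$ is a $k_\IR$-space for every paracompact scattered space $X$. In the Cohen model, every Ascoli space $C_p(X)$ over a metrizable or cosmic space $X$ is a $k_\IR$-space, so the existence of a metrizable counterexample is independent of ZFC. For sets of reals with bounded Borel images, the $s_\IR$-property of $C_p(X)$ is characterized by means of Maharam submeasures. In ZFC, we construct a set of reals $X$ for which $C_p(X)$ is an $s_\IR$-space but not a $k$-space, and a space $X$ of size $\aleph_1$ for which $C_p(X)$ is a $k_\IR$-space but not an $s_\IR$-space. These results answer five questions of Gabriyelyan and Reznichenko.
\end{abstract}

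\begin{keyword}
$k_\IR$-space \sep $s_\IR$-space \sep Ascoli space \sep property $(\kappa)$ \sep Rothberger game \sep Maharam submeasure
\MSC[2020] 54C35 \sep 54D50 \sep 54D20 \sep 03E35
\end{keyword}

\end{frontmatter}


\section{Introduction}

By a space we mean a nonempty Tychonoff space, and $C_p(X)$ is the set $C(X)$ of continuous real functions on $X$ with the topology of pointwise convergence. A real function on a space $Y$ is {\em $k$-continuous} if it is continuous on all compact sets, and {\em $s$-continuous} if it preserves limits of sequences. If all $k$-continuous (resp., $s$-continuous) functions on $Y$ are continuous, then $Y$ is a {\em $k_\IR$-space} (resp., an {\em $s_\IR$-space}). The space $Y$ is {\em Ascoli} \cite{BG} if the subsets of $C(Y)$ which are compact in the compact-open topology are equicontinuous. One has
\[
\mbox{$s_\IR$-space}\;\Longrightarrow\;\mbox{$k_\IR$-space}\;\Longrightarrow\;\mbox{Ascoli space}.
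\]

For function spaces the last property is well understood. A space $X$ has Sakai's {\em property $(\kappa)$} \cite{Sakai} if for every disjoint sequence $(F_n)_n$ of finite subsets of $X$, there are $n_0<n_1<\cdots$ and a point-finite sequence of open sets $U_k\supseteq F_{n_k}$.

\begin{theorem}[\cite{GGKZ,Gab}] \label{t:Ascoli}
The space $C_p(X)$ is Ascoli if, and only if, $X$ has the property $(\kappa)$.
\end{theorem}

The problem of deciding when $C_p(X)$ is a $k_\IR$-space was raised in \cite[Question~6.5]{GKP}. The property $(\kappa)$ is not sufficient, as $C_p(\w_1)$ shows \cite{GGKZ2}. The closest predecessor of the present article is the work of Gabriyelyan and Reznichenko \cite{GR}, whose principal results on this problem are as follows. (We use the numbering of the arXiv version of \cite{GR}. Sequential cardinals are recalled in Section~\ref{sec:pre}.)

\begin{theorem}[{\cite[11.6 and 11.19]{GR}}] \label{t:GR}
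\begin{enumerate}
\item[{\rm(i)}] If $X$ has only one non-isolated point, then $C_p(X)$ is a $k_\IR$-space, and it is an $s_\IR$-space unless $|X|$ is sequential.
\item[{\rm(ii)}] $(CH)$ For some separable metrizable $X$, the space $C_p(X)$ is Ascoli and is not a $k_\IR$-space.
\end{enumerate}
\end{theorem}

They proved an analogue of (i) for topological sums of countable spaces or of Lindel\"of $P$-spaces. They also showed that a separable metrizable $X$ must have universal measure zero if $C_p(X)$ is a $k_\IR$-space.

We weaken the Rothberger property by restricting the covers which the first player may use in the Rothberger game. This leads to {\em $k_\IR$-Rothberger} and {\em $s_\IR$-Rothberger} spaces (Definition~\ref{d:main}), and to our main result.

\begin{theorem} \label{t:main}
For a $k_\IR$-Rothberger space $X$, the following assertions are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $C_p(X)$ is a $k_\IR$-space;
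\item[{\rm(ii)}] $C_p(X)$ is an Ascoli space;
\item[{\rm(iii)}] $X$ has the property $(\kappa)$.
\end{enumerate}
If $X$ is $s_\IR$-Rothberger, then they are also equivalent to
\begin{enumerate}
\item[{\rm(iv)}] $C_p(X)$ is an $s_\IR$-space.
\end{enumerate}
\end{theorem}

Its first consequence extends Theorem~\ref{t:GR}(i), since a space with one non-isolated point is paracompact and scattered. The second one shows that Theorem~\ref{t:GR}(ii) cannot be proved in ZFC, even if separability is dropped.

\begin{theorem} \label{t:scattered}
Let a paracompact space $X$ be a countable union of closed scattered subspaces. Then $C_p(X)$ is a $k_\IR$-space. If $|X|$ is not sequential, then $C_p(X)$ is an $s_\IR$-space.
\end{theorem}

\begin{theorem} \label{t:Cohen}
After adding $\aleph_2$ Cohen reals to a model of $CH$, the following holds. If $X$ is metrizable or cosmic, then $C_p(X)$ is a $k_\IR$-space if, and only if, it is Ascoli.
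\end{theorem}

The article is arranged as follows. Section~\ref{sec:pre} collects known facts. In Section~\ref{sec:game} we define the two classes of spaces and show that they are wide. Theorems~\ref{t:main} and \ref{t:scattered} are proved in Section~\ref{sec:main}, and Theorem~\ref{t:Cohen} in Section~\ref{sec:Cohen}. In Section~\ref{sec:Maharam} we obtain a new necessary condition, the absence of diffuse Maharam submeasures. For sets of reals with bounded Borel images it is also sufficient, and it is equivalent to being $s_\IR$-Rothberger (Theorem~\ref{t:Maharam}). Under $(CH)$, the property $(\kappa)$ together with universal measure zero turns out to be insufficient (Example~\ref{e:Talagrand}). Section~\ref{sec:examples} contains two ZFC examples. Along the way we answer Problems 11.9, 11.10, 11.16, 11.21 and 11.22 of \cite{GR}. We do not obtain a ZFC characterization valid for all spaces $X$; what remains open is stated at the end.


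\section{Preliminary results} \label{sec:pre}

A cardinal $\tau$ is {\em sequential} if the Cantor cube $2^\tau$ is not an $s_\IR$-space. The cardinals $\aleph_0$ and $\aleph_1$ are not sequential, and neither is any cardinal below a non-sequential one, see \cite[Section~4]{GR}. A quotient image of an $s_\IR$-space is an $s_\IR$-space. If $X$ is separable, then compact subsets of $C_p(X)$ are metrizable, so the $k_\IR$-property and the $s_\IR$-property of $C_p(X)$ coincide. A {\em cosmic} space is a one-to-one continuous image of a separable metrizable space \cite{Michael}. A {\em $\lambda$-set} is a separable metrizable space whose countable subsets are $G_\delta$.

By \cite[Theorem~3.2 and Corollary~3.8]{Sakai}, $\lambda$-sets and scattered spaces have the property $(\kappa)$. Clearly, if $Y$ admits a continuous injection into a space with the property $(\kappa)$, then $Y$ has this property.

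\begin{lemma} \label{l:union}
If $X$ is the union of closed subspaces $X_j$, $j\in\w$, with the property $(\kappa)$, then $X$ has the property $(\kappa)$.
\end{lemma}
\begin{proof}
Let $(F_n)_n$ be a disjoint sequence of finite sets. Choose infinite sets $\w\supseteq M_0\supseteq M_1\supseteq\cdots$ and open sets $U_n^j\supseteq F_n\cup(X\setminus X_j)$, $n\in M_j$, such that $(U_n^j\cap X_j)_{n\in M_j}$ is point-finite. Take $n_0<n_1<\cdots$ with $n_k\in M_k$. The sets $U_k=\bigcap_{j\leq k}U^j_{n_k}$ are as required.
\end{proof}

A space $X$ is {\em Rothberger} if for any open covers $\cU_n$, $n\in\w$, one can choose $W_n\in\cU_n$ so that $X=\bigcup_n W_n$. This property is preserved by countable unions. In round $n\in\w$ of the {\em Rothberger game} on $X$, player ONE chooses an open cover $\cU_n$ and player TWO chooses $W_n\in\cU_n$. TWO wins if $X=\bigcup_nW_n$.

\begin{theorem}[Pawlikowski \cite{Paw}, see also \cite{ST}] \label{t:Paw}
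A space is Rothberger if, and only if, ONE has no winning strategy in the Rothberger game on it.
\end{theorem}

Let $\sigma$ be a strategy of ONE. A {\em position} is a finite sequence $s=(W_0,\dots,W_{n-1})$ such that $W_i\in\sigma(W_0,\dots,W_{i-1})$ for all $i<n$. We put $[s]=W_0\cup\dots\cup W_{n-1}$. Thus $\sigma$ is not winning exactly when there is a strictly increasing chain of positions $s_n$ with $X=\bigcup_n[s_n]$.

\begin{lemma} \label{l:Paw}
Let $\sigma$ be a strategy of ONE on $X$, let $Y\subseteq X$ be a Rothberger space, let $\cS$ be a nonempty set of positions, and let $\cS_n\subseteq\cS$ for $n\in\w$. Assume that for all $s\in\cS$, $n\in\w$ and $y\in Y$, some $t\in\cS_n$ properly extends $s$ and satisfies $y\in[t]$. Then there is a strictly increasing chain of positions $s_n\in\cS_n$ such that $Y\subseteq\bigcup_n[s_n]$.
\end{lemma}
\begin{proof}
Fix $s_{-1}\in\cS$. In round $n$ of the game on $Y$, let ONE play the cover by the sets $[t]\cap Y$, where $t\in\cS_n$ properly extends $s_{n-1}$, and let $s_n$ be such a $t$ representing the answer of TWO. By Theorem~\ref{t:Paw}, this strategy loses some play.
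\end{proof}

We use the cardinals $\pp$, $\bb$ and $\covM$, see \cite{Blass}. The cardinal $\pp$ is regular and $\aleph_1\leq\pp\leq\min\{\bb,\covM\}$. Lindel\"of spaces of size less than $\covM$ are Rothberger \cite{FM}, and separable metrizable spaces of size less than $\bb$ are $\lambda$-sets \cite{Miller84}. ``Almost all'' means ``all but finitely many''. For $x,y\in\w^\w$, we write $x<^*y$ if $x(k)<y(k)$ for almost all $k$, and we define $\leq^*$ similarly. Partitions of unity are locally finite and consist of nonzero functions. Hence a partition of unity on $X$ has size at most $\max\{|X|,\aleph_0\}$.


\section{$k_\IR$-Rothberger spaces and $s_\IR$-Rothberger spaces} \label{sec:game}

For $b\in C(X,[0,1])$, put $W(b)=\{x\in X:b(x)>\tfrac12\}$.

\begin{definition} \label{d:main}
Let $\cU$ be an open cover of $X$ containing all open subsets of its members. We call $\cU$ a {\em $k_\IR$-cover} (resp., an {\em $s_\IR$-cover}) if
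\[
\{b\in K: W(b)\in\cU\}\ \mbox{ is a neighborhood of $0$ in $K$}
\]
for every compact subspace (resp., every compact $s_\IR$-subspace) $K$ of $C_p(X,[0,1])$ with $0\in K$. The space $X$ is {\em $k_\IR$-Rothberger} (resp., {\em $s_\IR$-Rothberger}) if in the Rothberger game on $X$, ONE has no winning strategy using only $k_\IR$-covers (resp., only $s_\IR$-covers).
\end{definition}

Every $k_\IR$-cover is an $s_\IR$-cover. Together with Theorem~\ref{t:Paw} this gives
\[
\mbox{Rothberger}\;\Longrightarrow\;\mbox{$s_\IR$-Rothberger}\;\Longrightarrow\;\mbox{$k_\IR$-Rothberger}.
\]

\begin{lemma} \label{l:covers}
\begin{enumerate}
\item[{\rm(i)}] An $s_\IR$-cover contains almost all terms of any point-finite sequence of clopen sets.
\item[{\rm(ii)}] Let $(\varphi_i)_{i\in I}$ be a partition of unity on $X$. Assume that $\cU$ is a $k_\IR$-cover, or that $\cU$ is an $s_\IR$-cover and $|X|$ is not sequential. Then for some finite $J\subseteq I$, a member of $\cU$ contains $X\setminus\bigcup_{i\in J}\coz\varphi_i$.
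\end{enumerate}
\end{lemma}
\begin{proof}
(i) The characteristic functions of these sets converge to $0$, and together with $0$ they form a compact metrizable space.

(ii) The map $S\mapsto b_S=\sum_{i\in S}\varphi_i$ from the cube $2^I$ of subsets of $I$ to $C_p(X,[0,1])$ is continuous. Its image is compact, and it is an $s_\IR$-space if $|I|$ is not sequential. Hence $W(b_S)\in\cU$ for all $S$ in a neighborhood of $\emptyset$. In particular, $W(b_{I\setminus J})\in\cU$ for some finite $J$. Finally, $b_{I\setminus J}=1$ outside $\bigcup_{i\in J}\coz\varphi_i$.
\end{proof}

\begin{proposition} \label{p:classes}
Assume that $X$ satisfies one of the following conditions:
\begin{enumerate}
\item[{\rm(a)}] $X$ is paracompact and each point has a Rothberger neighborhood;
\item[{\rm(b)}] $X$ is paracompact and is a countable union of closed scattered subspaces;
\item[{\rm(c)}] $X$ is metrizable and all closed separable subspaces of $X$ are Rothberger.
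\end{enumerate}
Then $X$ is $k_\IR$-Rothberger. If $|X|$ is not sequential, then $X$ is $s_\IR$-Rothberger.
\end{proposition}
\begin{proof}
Let $\sigma$ be a strategy of ONE using covers of the relevant type. In both cases Lemma~\ref{l:covers}(ii) applies to every cover $\sigma(s)$. We show that $\sigma$ is not winning.

(a) Take a partition of unity each of whose cozero sets lies in a Rothberger subspace. By Lemma~\ref{l:covers}(ii), there are a position $s$ and a Rothberger subspace $Y$ with $X=[s]\cup Y$. Apply Lemma~\ref{l:Paw}, where $\cS=\cS_n$ is the set of extensions of $s$.

(b) It suffices to prove that for every closed scattered $H\subseteq X$, each position $s$ has an extension $t$ with $H\subseteq[t]$. We use induction on the Cantor--Bendixson height of $H$, the case $H=\emptyset$ being trivial. Let $\rho$ be the Cantor--Bendixson rank function of $H$. For $x\in H$, choose an open $V_x\ni x$ such that $\rho(y)<\rho(x)$ for all $y\in(V_x\cap H)\setminus\{x\}$. For $x\notin H$, put $V_x=X\setminus H$.

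Apply Lemma~\ref{l:covers}(ii) to a partition of unity subordinate to $\{V_x\}_{x\in X}$. We get a finite set $E\subseteq X$ and $W\in\sigma(s)$ such that $X=W\cup\bigcup_{x\in E}V_x$. Extend $s\cat W$ to a position $s'$ with $E\subseteq[s']$. If the closed set $H'=H\setminus[s']$ is nonempty, then all its points have rank less than $\beta=\max\{\rho(x):x\in E\cap H\}$. So the height of $H'$ is at most $\beta$, which is less than the height of $H$. Apply the inductive hypothesis to $H'$ and $s'$.

(c) Fix a metric $d$ and a point-countable base $\cB$ of $X$. Let $s$ be a position and $n\in\w$. Apply Lemma~\ref{l:covers}(ii) to a partition of unity whose cozero sets have diameter less than $2^{-n}$. We get a nonempty finite set $A(s,n)\subseteq X$ and $W(s,n)\in\sigma(s)$ containing all $x$ with $d(x,A(s,n))\geq2^{-n}$.

Closing off in $\w$ steps, we find a countable set $A\subseteq X$ and a countable set $\cS$ of positions, containing the empty position, such that for every $s\in\cS$:
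\begin{enumerate}
\item[$\bullet$] $s\cat W(s,n)\in\cS$ and $A(s,n)\subseteq A$ for all $n\in\w$;
\item[$\bullet$] $s\cat U\in\cS$ whenever $U\in\cB\cap\sigma(s)$ meets $A$.
\end{enumerate}
Let $Y=\overline{A}$, and let $\cS_n$ consist of those $t\in\cS$ for which $[t]$ contains all $x$ with $d(x,A)\geq2^{-n}$. Given $s\in\cS$, $n\in\w$ and $y\in Y$, choose $U\in\cB\cap\sigma(s\cat W(s,n))$ containing $y$. Then $U$ meets $A$, so $s\cat W(s,n)\cat U\in\cS_n$. Thus Lemma~\ref{l:Paw} gives a chain $s_n\in\cS_n$ covering $Y$. It also covers $X\setminus Y$, since each point of this set has positive distance from $A$.
\end{proof}


\section{The property $(\kappa)$ and continuity of functions on $C_p(X)$} \label{sec:main}

Fix a function $F:C_p(X)\to\IR$ and $\e>0$. For $f\in C(X)$ and $C\subseteq X$, consider the subspace
\[
A(f,C)=\{g\in C_p(X): g{\restriction}_C=f{\restriction}_C\}.
\]
We call the pair $(f,C)$ {\em bad} if there are $g\in A(f,C)$ and $\e'>\e$ such that $g$ belongs to the closure of
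\begin{equation} \label{eq:D}
D=\{h\in A(f,C): |F(h)-F(g)|>\e'\}.
\end{equation}

The next lemma is the core of the article. The recursive choice of finite sets in its proof follows the pattern of \cite[Theorem~2.1]{Sakai} and \cite[Lemma~2.1]{GGKZ}, which deal with open subsets of $C_p(X)$.

\begin{lemma} \label{l:key}
Let $X$ have the property $(\kappa)$, let $F$ be $k$-continuous (resp., $s$-continuous), and let $(f,C)$ be bad. Then the family
\[
\cU(f,C)=\{W\subseteq X \mbox{ open}: (h,C\cup W) \mbox{ is bad for some } h\in A(f,C)\}
\]
is a $k_\IR$-cover (resp., an $s_\IR$-cover).
\end{lemma}
\begin{proof}
If $(h,C\cup W)$ is bad and $W'\subseteq W$, then $(h,C\cup W')$ is bad. So $\cU(f,C)$ is closed under taking open subsets. Fix $g$, $\e'$ and $D$ as in \eqref{eq:D} with $g\in\overline{D}$.
\smallskip

{\em Claim. There are a finite set $B\subseteq X$ and $\delta>0$ such that $(h,C\cup W)$ is bad whenever $h\in D$, $W$ is open and $|h-g|<\delta$ on $B\cup W$.}
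\smallskip

Suppose not, and fix $\e''$ with $\e<\e''<\e'$. If a pair $(h,C')$ is not bad, then $|F-F(h)|\leq\e''$ on a neighborhood of $h$ in $A(h,C')$, and hence on $A(h,C'\cup B')$ for some finite $B'$. Therefore we can recursively choose $h_n\in D$, open sets $W_n$ and finite sets $\emptyset=B_0\subseteq B_1\subseteq\cdots$ so that for every $n\geq1$,
\begin{gather}
|h_n-g|<\tfrac1n \ \mbox{ on }\ B_{n-1}\cup W_n, \label{eq:small}\\
|F(h')-F(h_n)|\leq\e'' \ \mbox{ for all }\ h'\in A(h_n,C\cup W_n\cup B_n). \label{eq:stable}
\end{gather}

By the property $(\kappa)$, there are an infinite set $M$ of positive integers and a point-finite family of open sets $U_n\supseteq B_n\setminus B_{n-1}$, $n\in M$. For $n\in M$, take $a_n\in C(X,[0,1])$ equal to $1$ on $B_n\setminus B_{n-1}$ and to $0$ outside $U_n$. Put
\[
u_n=\max\big\{-\tfrac1n,\min\{h_n-g,\tfrac1n\}\big\},\qquad
h_n'=g+a_n(h_n-g)+(1-a_n)u_n.
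\]
We have $h_n=g$ on $C$, so \eqref{eq:small} gives $u_n=h_n-g$ on $C\cup W_n\cup B_{n-1}$. Hence $h'_n=h_n$ on $C\cup W_n\cup B_n$. By \eqref{eq:D} and \eqref{eq:stable},
\[
|F(h_n')-F(g)|>\e'-\e''\qquad(n\in M).
\]
On the other hand, $|h_n'-g|\leq\frac1n$ outside $U_n$, so $(h_n')_{n\in M}$ converges to $g$ pointwise. This is impossible, because $F$ is $s$-continuous in both cases. The claim is proved.
\smallskip

Let $x\in X$. Since $g\in\overline{D}$, there is $h\in D$ with $|h-g|<\delta$ on $B\cup\{x\}$. By the claim, the neighborhood $\{y:|h(y)-g(y)|<\delta\}$ of $x$ belongs to $\cU(f,C)$. So $\cU(f,C)$ is a cover.

Now let $K\ni0$ be a compact subspace (resp., a compact $s_\IR$-subspace) of $C_p(X,[0,1])$. Choose $h\in D$ with $|h-g|<\delta$ on $B$, and put
\[
h_b=g+(1-\min\{2b,1\})(h-g)\qquad(b\in K).
\]
The map $b\mapsto h_b$ from $K$ to $A(f,C)$ is continuous, and $h_0=h$. By the assumptions on $F$ and $K$, the function $b\mapsto F(h_b)$ is continuous. Hence $h_b\in D$ for all $b$ in a neighborhood of $0$ in $K$. Moreover, $|h_b-g|<\delta$ on $B$ and $h_b=g$ on $W(b)$. By the claim, $W(b)\in\cU(f,C)$ for all these $b$.
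\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The implications (iv)$\Ra$(i)$\Ra$(ii)$\Ra$(iii) hold for every $X$, the last one by Theorem~\ref{t:Ascoli}.

(iii)$\Ra$(i) and (iii)$\Ra$(iv). Suppose that $X$ has the property $(\kappa)$ and that $F:C_p(X)\to\IR$ is $k$-continuous (resp., $s$-continuous) but discontinuous. We construct a winning strategy of ONE which uses only $k_\IR$-covers (resp., $s_\IR$-covers).

For a suitable $\e>0$, the pair $(f_0,C_0)=(0,\emptyset)$ is bad. In round $n$, having a bad pair $(f_n,C_n)$, ONE plays the cover $\cU(f_n,C_n)$ of Lemma~\ref{l:key}. When TWO answers with $W_n$, ONE puts $C_{n+1}=C_n\cup W_n$ and chooses $f_{n+1}\in A(f_n,C_n)$ such that $(f_{n+1},C_{n+1})$ is bad.

Suppose that TWO wins some play. Then the open sets $C_n$ increase to $X$, and $f_m=f_n$ on $C_n$ for all $m\geq n$. So there is $f\in C(X)$ which equals $f_n$ on $C_n$ for every $n$. As $(f_n,C_n)$ is bad, there are $g_n,h_n\in A(f_n,C_n)$ with $|F(g_n)-F(h_n)|>\e$. Both sequences $(g_n)_n$ and $(h_n)_n$ converge to $f$, which contradicts the $s$-continuity of $F$. Thus the strategy is winning, contrary to the assumption on $X$.
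\end{proof}

\begin{corollary} \label{c:Rothberger}
For a Rothberger space $X$, the space $C_p(X)$ is an $s_\IR$-space if, and only if, $X$ has the property $(\kappa)$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{t:scattered}]
The space $X$ has the property $(\kappa)$ by Lemma~\ref{l:union}. Apply Proposition~\ref{p:classes}(b) and Theorem~\ref{t:main}.
\end{proof}

Paracompactness cannot be omitted in Theorem~\ref{t:scattered}, as $X=\w_1$ shows \cite{GGKZ2}. By \cite[Theorem~1.3]{GGKZ}, a \v{C}ech-complete space $X$ is scattered if $C_p(X)$ is Ascoli. So we obtain the following corollary, whose Lindel\"of case is known, see \cite{GGKZ} and the result of Morishita discussed there.

\begin{corollary}
Let $X$ be a paracompact \v{C}ech-complete space, for example, a complete metric space. Then $C_p(X)$ is a $k_\IR$-space if, and only if, $X$ is scattered.
\end{corollary}


\section{Metrizable and cosmic spaces in the Cohen model} \label{sec:Cohen}

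Let $V$ satisfy $CH$, and let $G=(c_\xi)_{\xi<\w_2}$ be a generic sequence of Cohen reals over $V$. In $V[G]$ we have $\covM=\aleph_2$. The next lemma is an application of Miller's method \cite{Miller83} of finding one-to-one continuous images of Luzin sets in this model. For recent work on the related weak $\lambda$-sets, see \cite{CRR,Osipov}.

\begin{lemma} \label{l:Cohen}
In $V[G]$, every cosmic space with the property $(\kappa)$ has cardinality at most $\aleph_1$.
\end{lemma}
\begin{proof}
Passing to a finer topology, we may assume that the space is a subspace $X$ of $[0,1]^\w$. Suppose that $x_\alpha$, $\alpha<\w_2$, are distinct points of $X$. In $V$ there are a sequence of countable sets $S_\alpha\subseteq\w_2$ with $\alpha\in S_\alpha$ and a sequence of codes of Borel maps $e_\alpha:(2^\w)^{S_\alpha}\to[0,1]^\w$ such that $x_\alpha=e_\alpha(G{\restriction}_{S_\alpha})$.

Using $CH$ and the $\Delta$-system lemma in $V$, choose $\Lambda\subseteq\w_2$ of size $\aleph_2$ with the following properties. The sets $S_\alpha$, $\alpha\in\Lambda$, form a $\Delta$-system with root $R$. The sets $S_\alpha\setminus R$ have the same size $\eta$, where $1\leq\eta\leq\w$. After identifying each of them with $\eta$, all the maps $e_\alpha$ become a single map $e$. Thus
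\[
x_\alpha=e(r,z_\alpha),\quad\mbox{where }\ r=G{\restriction}_R\ \mbox{ and }\ z_\alpha=G{\restriction}_{S_\alpha\setminus R}\in Z=(2^\w)^\eta.
\]
The Borel map $e(r,\cdot)$ is continuous on a dense $G_\delta$-set coded in $V[r]$. This set contains all $z_\alpha$, because they are Cohen over $V[r]$. So $L=\{z_\alpha:\alpha\in\Lambda\}$ admits a continuous injection into $X$, and hence $L$ has the property $(\kappa)$.

Every dense $G_\delta$-subset of $Z$ is coded in $V[G{\restriction}_T]$ for some countable $T\in V$, and it contains $z_\alpha$ whenever $S_\alpha\setminus R$ misses $T$. Hence $L$ meets every dense $G_\delta$-set. In particular, $L$ is dense in the Cantor space $Z$. So there are disjoint finite sets $F_n\subseteq L$ such that $F_n$ is $2^{-n}$-dense in $Z$. If $n_0<n_1<\cdots$ and $U_k\supseteq F_{n_k}$ are open in $Z$, then $\bigcap_m\bigcup_{k\geq m}U_k$ is a dense $G_\delta$-set, and it meets $L$. This contradicts the property $(\kappa)$ of $L$.
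\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Cohen}]
Let $C_p(X)$ be Ascoli, so that $X$ has the property $(\kappa)$. By Lemma~\ref{l:Cohen}, every cosmic subspace of $X$ has size less than $\covM$, and hence is Rothberger. If $X$ is cosmic, then $C_p(X)$ is even an $s_\IR$-space by Corollary~\ref{c:Rothberger}. If $X$ is metrizable, apply Proposition~\ref{p:classes}(c) and Theorem~\ref{t:main}.
\end{proof}

Theorems~\ref{t:GR}(ii) and \ref{t:Cohen} give the following result.

\begin{corollary}
The existence of a metrizable (or separable metrizable, or cosmic) space $X$ such that $C_p(X)$ is Ascoli but not a $k_\IR$-space is independent of ZFC.
\end{corollary}

In $V[G]$, a separable metrizable space with the property $(\kappa)$ has universal measure zero, by Theorem~\ref{t:Cohen} and Proposition~\ref{p:necessary} below. So the ZFC example requested in \cite[Problem~11.21]{GR} does not exist.


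\section{Maharam submeasures and the $s_\IR$-property} \label{sec:Maharam}

In this section $X$ is separable and metrizable. Convergence of sets means pointwise convergence of their characteristic functions. A {\em Maharam submeasure} on $X$ is a monotone subadditive function $\nu$ from the Borel sets of $X$ to $[0,\infty)$ such that $\nu(B_n)\to0$ whenever $B_n\downarrow\emptyset$. Such a $\nu$ is countably subadditive, and $\nu(B_n)\to0$ whenever $B_n\to\emptyset$. It is {\em diffuse} if it vanishes on singletons. We say that $X$ is {\em Maharam null} if it carries no nonzero diffuse Maharam submeasure. A Maharam null space has universal measure zero.

The connection between such submeasures and sequential continuity is known for complete Boolean algebras and Cantor cubes \cite{BGJ,BH}. For $C_p(X)$ it yields a strengthening of the measure-theoretic condition in \cite[Theorem~11.18]{GR}.

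\begin{proposition} \label{p:necessary}
If $C_p(X)$ is a $k_\IR$-space, then $X$ is Maharam null.
\end{proposition}
\begin{proof}
Suppose that $\nu\neq0$ is a diffuse Maharam submeasure on $X$, and put
\[
F(f)=\int_0^1\nu(\{|f|>t\})\,dt\qquad(f\in C(X)).
\]
Let $f_n\to f$ pointwise. The sets $\{|f|=t\}$ are disjoint, so all but countably many of them are $\nu$-null. If $\{|f|=t\}$ is null, then $\nu(\{|f_n|>t\})\to\nu(\{|f|>t\})$. By dominated convergence, $F(f_n)\to F(f)$. Thus $F$ is $s$-continuous.

Every finite set $B$ has an open neighborhood $U$ with $\nu(U)\leq\nu(X)/2$. If $f=0$ on $B$ and $f=1$ outside $U$, then $F(f)\geq\nu(X)/2$. Since $F(0)=0$, the function $F$ is discontinuous. So $C_p(X)$ is not an $s_\IR$-space. As $X$ is separable, it is not a $k_\IR$-space either.
\end{proof}

We call $X$ {\em Borel bounded} if every Borel image of $X$ in $\w^\w$ is $\leq^*$-bounded. These are exactly the QN-spaces \cite{TZ}; they include all spaces of size less than $\bb$ and all Sierpi\'nski sets.

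We need the following theorem. A Boolean algebra is {\em $\sigma$-finite cc} if its nonzero elements can be split into countably many classes, none of which contains an infinite antichain.

\begin{theorem}[Todorcevic \cite{Tod}] \label{t:Tod}
A $\sigma$-complete Boolean algebra carries a strictly positive continuous submeasure if, and only if, it is weakly distributive and $\sigma$-finite cc.
\end{theorem}

\begin{theorem} \label{t:Maharam}
For a Borel bounded space $X$, the following assertions are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $C_p(X)$ is an $s_\IR$-space;
\item[{\rm(ii)}] $C_p(X)$ is a $k_\IR$-space;
\item[{\rm(iii)}] $X$ is Maharam null;
\item[{\rm(iv)}] $X$ is $s_\IR$-Rothberger.
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with some standard consequences of Borel boundedness. The range of a continuous real function on $X$ contains no interval, so $X$ has a base $\cB$ which is a countable algebra of clopen sets. Let $j$ run over a countable set, and let Borel sets $B_{j,n}$ converge to $B_j$ as $n\to\infty$. Bounding the Borel map which assigns to $x$ the indices from which these sequences stabilize at $x$, we get numbers $m_j$ such that
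\begin{equation} \label{eq:diag}
\mbox{for each $x$ and almost all $j$:}\quad x\notin B_{j,n}\triangle B_j\ \mbox{ for all } n\geq m_j.
\end{equation}
It follows that the limits of sequences from $\cB$ form an algebra closed under limits. So every Borel set is such a limit, and hence is $G_\delta$. In particular, $X$ is a $\lambda$-set and has the property $(\kappa)$.

Now (iv)$\Ra$(i) follows from Theorem~\ref{t:main}, (i)$\Ra$(ii) is trivial, and (ii)$\Ra$(iii) is Proposition~\ref{p:necessary}.

(iii)$\Ra$(iv) Suppose that $\sigma$ is a winning strategy of ONE using $s_\IR$-covers. Let $\cS$ be the countable set of positions whose terms belong to $\cB$. For $s\in\cS$, let $\cM_s$ be the family of Borel sets $B$ such that $B\subseteq\liminf_n[t_n]$ for some sequence of positions $t_n\in\cS$ extending $s$. Put $\cI=\bigcap_{s\in\cS}\cM_s$. These families are closed under taking Borel subsets, and $\cI$ contains all singletons.
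\smallskip

{\em Claim 1. If Borel sets $B_j$ converge to $\emptyset$ and $s\in\cS$, then $B_j\in\cM_s$ for almost all $j$.}

Choose $B_{j,n}\in\cB$ converging to $B_j$, and choose $m_j$ as in \eqref{eq:diag}. For any $n_j\geq m_j$, the sequence $(B_{j,n_j})_j$ is point-finite. By Lemma~\ref{l:covers}(i), for almost all $j$ we must therefore have $B_{j,n}\in\sigma(s)$ for all $n\geq m_j$. For such $j$, the positions $s\cat B_{j,n}$ witness that $B_j\in\cM_s$.
\smallskip

{\em Claim 2. $\cI$ is a $\sigma$-ideal, and $X\notin\cI$.}

Let $B_j\in\cI$ for $j\in\w$. For each pair $(j,s)\in\w\times\cS$, choose extensions $t_n(j,s)\in\cS$ of $s$ such that $B_j\cap[t_n(j,s)]\to B_j$. By \eqref{eq:diag}, we can select one of them, say $t(j,s)$, so that for each $x$ and almost all pairs $(j,s)$,
\[
x\in B_j\ \Longrightarrow\ x\in[t(j,s)].
\]
Let $(j_i)_i$ list every element of $\w$ infinitely often. Given $s_0\in\cS$, put $s_{i+1}=t(j_i,s_i)\cat\emptyset$. The pairs $(j_i,s_i)$ are distinct, so
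\[
\bigcup_jB_j\subseteq\bigcup_i[s_i]=\liminf_i[s_i].
\]
As $s_0$ was arbitrary, $\bigcup_jB_j\in\cI$. The same chain shows that TWO can cover any member of $\cI$ in a play against $\sigma$. Hence $X\notin\cI$.
\smallskip

Let $\mathbb{A}$ be the algebra of Borel sets modulo $\cI$. It is nontrivial and $\sigma$-complete. For $s\in\cS$, let $\mathbb{A}_s$ consist of the elements having no representative in $\cM_s$. If an element has a representative in every $\cM_s$, then the intersection of these representatives lies in $\cI$, so the element is zero. An infinite antichain in $\mathbb{A}_s$ would give a disjoint sequence of Borel sets outside $\cM_s$, contrary to Claim~1. Thus $\mathbb{A}$ is $\sigma$-finite cc.

In particular, maximal antichains of $\mathbb{A}$ are countable, and they are represented by Borel partitions of $X$. Given Borel partitions $\{P_{j,n}\}_{n\in\w}$, $j\in\w$, Borel boundedness yields numbers $m_j$ with $X=\liminf_j\bigcup_{n\leq m_j}P_{j,n}$. So $\mathbb{A}$ is weakly distributive. By Theorem~\ref{t:Tod}, $\mathbb{A}$ carries a strictly positive continuous submeasure. It induces a nonzero diffuse Maharam submeasure on $X$, and (iii) fails.
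\end{proof}

Problem 11.22 of \cite{GR} asks for a space as in the next example. By Theorem~\ref{t:Cohen} there is no such space in the Cohen model, so the answer is independent of ZFC.

\begin{example} \label{e:Talagrand}
$(CH)$ There is a $\lambda$-set $X$ of universal measure zero such that $C_p(X)$ is Ascoli but not a $k_\IR$-space.
\end{example}
\begin{proof}
Talagrand \cite[Theorem~1.2]{Tal} constructed a nonzero exhaustive submeasure on the clopen algebra of a Cantor space $T$ with respect to which no nonzero measure is absolutely continuous. Its standard extension to Borel sets (see \cite[\S\S~393--394]{Fremlin}) is a Maharam submeasure $\nu\neq0$ such that no nonzero finite Borel measure vanishes on all $\nu$-null sets. Considering Dirac measures, we see that $\nu$ is diffuse.

List the $\nu$-null Borel sets as $N_\alpha$ and the remaining Borel sets as $P_\alpha$, $\alpha<\w_1$. Choose $x_\alpha\in P_\alpha\setminus\bigcup_{\beta\leq\alpha}N_\beta$, and let $X=\{x_\alpha:\alpha<\w_1\}$. Since $X$ meets every $P_\alpha$, the formula $\nu_X(B\cap X)=\nu(B)$ defines a nonzero diffuse Maharam submeasure on $X$. By Proposition~\ref{p:necessary}, $C_p(X)$ is not a $k_\IR$-space.

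Every countable set is contained in a $\nu$-null $G_\delta$-set, and the trace of a $\nu$-null set on $X$ is countable. Hence $X$ is a $\lambda$-set, and $C_p(X)$ is Ascoli.

Finally, let $\mu$ be a finite Borel measure on $T$ vanishing on singletons. Choose a $\nu$-null Borel set $N$ of the largest possible $\mu$-measure. The measure $B\mapsto\mu(B\setminus N)$ vanishes on all $\nu$-null sets, so $\mu(T\setminus N)=0$. Since $X\cap N$ is countable, $X$ is $\mu$-null.
\end{proof}


\section{Two examples in ZFC} \label{sec:examples}

The first example answers \cite[Problem~11.16]{GR} in the affirmative. Its size is the least possible, because $C_p(X)$ is Fr\'echet--Urysohn for every separable metrizable $X$ with $|X|<\pp$, see \cite[Section~8]{GR}.

\begin{example} \label{e:chain}
There is $X\subseteq\w^\w$ of size $\pp$ such that $C_p(X)$ is an $s_\IR$-space which is not Fr\'echet--Urysohn, and hence not a $k$-space.
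\end{example}
\begin{proof}
Let $\{a_\alpha:\alpha<\pp\}$ be a family of subsets of $\w$ whose finite intersections are infinite and which has no infinite pseudo-intersection. Since $\pp\leq\bb$, there is a $<^*$-increasing sequence $(f_\alpha)_{\alpha<\pp}$ in $\w^\w$. Put
\[
x_\alpha=2f_\alpha+\mathbf{1}_{a_\alpha},\qquad X=\{x_\alpha:\alpha<\pp\},\qquad X_\alpha=\{x_\beta:\beta<\alpha\}.
\]
The sequence $(x_\alpha)_\alpha$ is again $<^*$-increasing.

Let $e_k\in C(X)$ be the characteristic function of $\{x:x(k)\mbox{ is even}\}$, so that $e_k(x_\alpha)=0$ if, and only if, $k\in a_\alpha$. By the choice of the sets $a_\alpha$, the function $0$ is a cluster point of $(e_k)_k$, but no subsequence converges to $0$. Hence $C_p(X)$ is not Fr\'echet--Urysohn. By the Gerlits--Nagy--Pytkeev theorem \cite[II.3.7]{Arh}, it is not a $k$-space.

The following classical argument shows that $X$ is a $\lambda$-set. Each countable subset of $X$ lies in some $X_\alpha$. The set $X_\alpha$ is a $\lambda$-set, since $|X_\alpha|<\bb$. It is also $G_\delta$ in $X$, since $X\setminus X_\alpha=\{x\in X:x_\alpha\leq^*x\}$.

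By Theorem~\ref{t:main}, it remains to show that $X$ is $s_\IR$-Rothberger. Let $\sigma$ be a strategy of ONE using $s_\IR$-covers. Put $E(k,m)=\{x\in X:x(k)\geq m\}$. Let $\cB$ be the countable algebra generated by these clopen sets, which is a base of $X$, and let $\cS$ be the countable set of positions with terms in $\cB$.

Fix $s\in\cS$. For each $k$ the sequence $(E(k,m))_m$ is point-finite, so by Lemma~\ref{l:covers}(i) there is a least $m_k$ with $E(k,m_k)\in\sigma(s)$. Suppose that $x_\beta<^*(m_k)_k$ for all $\beta<\pp$. Since $x_\beta<^*x_{\beta+1}$, for every $\beta$ we have $x_\beta(k)<m_k-1$ for almost all $k$. Then the sets $E(k,m_k-1)$, for large $k$, form a point-finite sequence with no term in $\sigma(s)$. This contradicts Lemma~\ref{l:covers}(i). So for all sufficiently large $\alpha<\pp$,
\begin{equation} \label{eq:chain}
E(k,x_\alpha(k))\in\sigma(s)\ \mbox{ for infinitely many } k.
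\end{equation}

As $\cS$ is countable, a single $\alpha\geq1$ satisfies \eqref{eq:chain} for all $s\in\cS$. Let $\cS_n$ consist of the positions in $\cS$ having a term $E(k,x_\alpha(k))$ with $k\geq n$. The space $X_\alpha$ is Rothberger, since $|X_\alpha|<\covM$. Lemma~\ref{l:Paw} gives a play against $\sigma$ in which TWO covers $X_\alpha$ and chooses $E(k,x_\alpha(k))$ for infinitely many $k$. These sets cover $X\setminus X_\alpha$. Thus $\sigma$ is not winning.
\end{proof}

Since $\aleph_1$ is not sequential, the second example answers Problem~11.9 of \cite{GR} in the negative and Problem~11.10 in the affirmative. The space $X$ below is homeomorphic to a closed subspace of $C_p(\w_1+1)$, whose failure to be realcompact was exploited in \cite[Example~3.12]{GR2}.

\begin{example} \label{e:ordinal}
Let $X\subseteq2^{\w_1}$ consist of all continuous functions $x:\w_1\to\{0,1\}$ which are eventually zero. Then $|X|=\aleph_1$, and $C_p(X)$ is a $k_\IR$-space but not an $s_\IR$-space.
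\end{example}
\begin{proof}
For $\gamma<\w_1$, the compact space $[0,\gamma]$ has only countably many clopen subsets. So the projection of $X$ to $2^{[0,\gamma]}$ is countable, and so is the set $X_\gamma$ of those $x\in X$ which vanish on $[\gamma,\w_1)$. Hence $|X|=\aleph_1$. Any countable subset of $X$ is mapped injectively by one of these projections, and countable metrizable spaces have the property $(\kappa)$. Taking preimages of open sets, we see that $X$ has the property $(\kappa)$.

Define $b_\alpha\in C(X)$ by $b_\alpha(x)=x(\alpha)$ for $\alpha<\w_1$, and let $b_{\w_1}=0$. The map $\alpha\mapsto b_\alpha$ from $\w_1+1$ to $C_p(X,[0,1])$ is continuous. Therefore every $k_\IR$-cover contains $W_\alpha=\{x\in X:x(\alpha)=1\}$ for all sufficiently large $\alpha<\w_1$.

We show that $X$ is $k_\IR$-Rothberger. Let $\sigma$ be a strategy of ONE using $k_\IR$-covers. Let $\cB_\gamma$ be the countable family of basic clopen subsets of $X$ determined by finitely many coordinates below $\gamma$. Choose countable ordinals $\gamma_0<\gamma_1<\cdots$ such that for every position $s$ with terms in $\cB_{\gamma_n}$:
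\begin{enumerate}
\item[$\bullet$] the family $\cB_{\gamma_{n+1}}\cap\sigma(s)$ covers $X_{\gamma_n}$;
\item[$\bullet$] $W_\alpha\in\sigma(s)$ whenever $\gamma_{n+1}\leq\alpha<\w_1$.
\end{enumerate}
Put $\delta=\sup_n\gamma_n$ and $Y=\bigcup_nX_{\gamma_n}$. Since $Y$ is countable, there is a play against $\sigma$ in which TWO uses only members of $\cB_\delta$, covers $Y$, and chooses $W_{\gamma_k}$ for infinitely many $k$.

Let $x\in X$. If $x(\delta)=1$, then $x\in W_{\gamma_k}$ for almost all $k$, so $x$ is covered. If $x(\delta)=0$, then $x$ vanishes on $[\gamma_k,\delta]$ for some $k$. So $x$ agrees below $\delta$ with a point of $Y$, and the member of $\cB_\delta$ covering that point covers $x$ as well. Thus TWO wins. By Theorem~\ref{t:main}, $C_p(X)$ is a $k_\IR$-space.

Finally, $X$ is dense in $2^{\w_1}$. By the factorization lemma \cite[0.2.3]{Arh}, each $f\in C(X)$ depends on countably many coordinates. So $f(\mathbf{1}_{[0,\alpha]})$ takes a constant value $F(f)$ for all sufficiently large $\alpha<\w_1$. For countably many functions one $\alpha$ serves them all, hence $F$ is $s$-continuous on $C_p(X)$. But $F(b_\alpha)=1$ for every $\alpha<\w_1$, whereas $b_\alpha\to0$ as $\alpha\to\w_1$ and $F(0)=0$. Thus $F$ is discontinuous.
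\end{proof}

For a separable metrizable space $X$ with the property $(\kappa)$, we have proved that
\[
X\mbox{ is $s_\IR$-Rothberger}\;\Longrightarrow\;C_p(X)\mbox{ is an $s_\IR$-space}\;\Longrightarrow\;X\mbox{ is Maharam null}.
\]
The three conditions are equivalent if $X$ is Rothberger or Borel bounded, and they are equivalent for all such $X$ in the Cohen model. We do not know whether either implication can be reversed in ZFC.

\begin{problem}
Let $X$ be a Maharam null separable metrizable space with the property $(\kappa)$. Is $C_p(X)$ an $s_\IR$-space?
\end{problem}

\begin{problem}
Assume that $C_p(X)$ is an $s_\IR$-space (resp., a $k_\IR$-space). Must $X$ be $s_\IR$-Rothberger (resp., $k_\IR$-Rothberger)?
\end{problem}


\end{document}
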